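\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}
\usepackage{hyperref}

\newcommand{\IP}{{\mathbb P}}
\newcommand{\IE}{{\mathbb E}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{remark}[theo]{Remark}

\title{A short proof of survival in the discrete Bak--Sneppen model on arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Popov and Volkov proved that, in the discrete Bak--Sneppen model with small parameter~$p$ on a finite connected graph of maximal degree~$d$, a given vertex has fitness one with stationary probability at most $C_d\,p\ln(1/p)$. We give a short, self-contained proof of the stronger bound~$5p$, valid for $p\le1/64$ whatever the degrees. It uses no blocks, percolation or contours. Bandt's thinning relation and a restart argument reduce the problem to a contact process on a segment, where it is enough to balance the stationary flows into and out of one extremal event. For graphs of bounded degree, the same argument gives an upper tail for the density of ones which is exponentially small in the number of vertices.
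\\[.3cm]\textbf{Keywords:} Bak--Sneppen model, contact process, maximum principle.
\\[.3cm]\textbf{MSC2020 subject classifications:} 60K35, 60J27, 82C22.
\end{abstract}

\section{Introduction and main results}
\label{s_intro}
In the evolution model of Bak and Sneppen~\cite{BS}, species are arranged on a circle and each has a \emph{fitness} in $[0,1]$. At every step, the least fit species and its two neighbours receive new independent uniform fitnesses. As the circle grows, the stationary fitnesses of any fixed finite set of species become independent and uniform above a threshold. This was established by H\'enard~\cite{Henard}, who completed a programme of Meester and Znamenski~\cite{MZ03,MZ04}.

We are concerned with the \emph{discrete} model of Barbay and Kenyon~\cite{BK}, in the general setting of~\cite{PV}. Let $G$ be a finite connected simple graph with at least two vertices, and let $N[v]$ consist of the vertex~$v$ and its neighbours. Fix $p\in(0,1)$ and put $q=1-p$. A configuration is an element $\eta\in\{0,1\}^G$, and an \emph{update at~$v$} replaces the fitnesses in~$N[v]$ by independent Bernoulli($p$) variables. In discrete time, each step is an update at a vertex chosen uniformly among those of minimal fitness. In continuous time, the vertices carry independent Poisson clocks of rate~$1$, and a ring at~$v$ causes an update at~$v$ if $\eta_v=0$ or if all fitnesses equal~$1$. The stationary distributions of these two chains are called $\pi^d$ and~$\pi^c$, respectively.

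When $p$ is large, almost all fitnesses on a long circle equal~$1$; see~\cite{BK,Volkov}. The delicate fact is that for small~$p$ the zeros keep a positive density. For the circle this is due to Meester and Znamenski~\cite{MZ02}. Popov and Volkov~\cite[Theorem~1.2]{PV} found another proof, which applies to every~$G$ of maximal degree at most~$d$ and gives, for $p\le p_0(d)$ and all $x\in G$,
\begin{equation}
\label{eq_PV}
\pi^c(\eta_x=1)\le C_d\,p\ln p^{-1},\qquad \pi^d(\eta_x=1)\le 2C_d\,p\ln p^{-1}.
\end{equation}
They compare the model with dependent oriented percolation through space-time blocks, count contours in a strip, and carry a zero to~$x$ along four suitably chosen paths; small graphs need a separate argument. Our purpose is to dispense with these steps. The simpler proof also gives a better bound.

\begin{theo}
\label{t_main}
Let $p\le1/64$. For every finite connected graph~$G$ and every $x\in G$,
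\[
\pi^c(\eta_x=1)\le4p\qquad\text{and}\qquad\pi^d(\eta_x=1)\le5p.
\]
\end{theo}

\begin{remark}
Since $\ln64>4$, this contains~\eqref{eq_PV}, with $p_0=1/64$ and $C_d=1$ for all~$d$. It also shows that the logarithm is not needed, which answers the question in~\cite[Remark~1.3]{PV}. The constant~$4$ cannot be lowered below~$2$: if $G$ is a single edge, then $\pi^d$ is a product measure, and~\eqref{eq_time_change} below gives $\pi^c(\eta_x=1)=(2p-p^2)/(1+2pq)$.
\end{remark}

With a small change, the proof controls many vertices at once. Write $\bar\eta=|G|^{-1}\sum_x\eta_x$.

\begin{theo}
\label{t_density}
Let $G$ have maximal degree at most~$d$. For all $p\in(0,1)$ and $S\subset G$,
\[
\pi^c(\eta\equiv1\text{ on }S)\le(128^dp)^{|S|}
\qquad\text{and}\qquad
\pi^c\Big(\bar\eta\ge\frac{6d}{\ln p^{-1}}\Big)\le e^{-|G|}.
\]
If $p\le1/64$, both bounds hold for~$\pi^d$ with the right-hand sides doubled.
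\end{theo}

In~\cite[Theorem~1.4]{PV}, the probability that $\bar\eta>mC'/\ln p^{-1}$ is bounded by $Cm^2|G|^3e^{-\ell}$, provided that $G$ is covered by paths of a special kind, each with at least~$\ell$ vertices and of total length at most $m|G|$. Other graphs are left there as an open problem. As $m\ge1$ and $\ell\le|G|$, Theorem~\ref{t_density} implies that result and removes the covering assumption. The extinction theorem of~\cite{PV} for large~$p$ has an independent proof, and we do not revisit it.

Several of our ingredients are borrowed. Bandt~\cite{Bandt} discovered that the discrete Bak--Sneppen process, stopped when it has no zeros, is a thinning of a contact process in which a particle fills its whole neighbourhood at once. Lemma~\ref{l_thinning} is his relation, adapted to a chain that is not stopped. We prove it by revealing fitnesses only when they are needed, in the spirit of the locking thresholds of~\cite{MZ03,MZ04}. Restarting a comparison process whenever it dies is a standard device; see for instance~\cite{Durrett}. The passage from $\pi^c$ to~$\pi^d$ is the one in~\cite{PV}, where stationary flows are also used, though over long time intervals.

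Finally, the Catalan weights of Section~\ref{s_segment} come from the survival proof of Holley and Liggett~\cite{HL} for the classical contact process, where they are the tail probabilities of a renewal measure. We use them differently. They are the values that the stationarity equations suggest if neighbouring vacant intervals are treated as independent. For the classical process, a correlation inequality in this direction was conjectured by Konno and proved in~\cite{BHK}. Our main observation is that neither a renewal measure nor a correlation inequality is needed: if all families of vacant intervals are considered together, the product bound follows from a maximum principle.

Section~\ref{s_prelim} reduces the problem to a segment, and Section~\ref{s_segment} contains the maximum principle. The two theorems are deduced in Section~\ref{s_proofs}, and the appendix records the time change between $\pi^c$ and~$\pi^d$. None of the results cited above is assumed in the proofs.

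\section{Preliminaries: thinning and restarts}
\label{s_prelim}
Every Markov chain below is finite and has a state which can be reached from all others. It therefore has a unique stationary distribution, which almost surely gives the long-run fraction of time spent in each state. The \emph{flow} along a transition is its rate times the stationary probability of its starting state. By stationarity, the total flow into any set of states equals the total flow out of it.

\subsection{The contact process}
Give the vertices of~$G$ independent Poisson processes of \emph{birth marks}, of rate~$q$, and \emph{death marks}, of rate~$p$. The \emph{contact process}~$\zeta$ is the following chain on the non-empty subsets of~$G$. A birth mark at $v\in\zeta$ adds $N[v]$ to~$\zeta$. A death mark at $v\in\zeta$ removes~$v$; if nothing is left, $\zeta$ is immediately reset to~$N[u]$ for a uniformly chosen vertex~$u$. Let $\mu$ be its stationary distribution.

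\begin{lem}
\label{l_thinning}
For every $S\subset G$,
\begin{equation}
\label{eq_thinning}
\pi^c(\eta\equiv1\text{ on }S)\le\sum_\zeta\mu(\zeta)\,p^{|S\cap\zeta|}.
\end{equation}
\end{lem}
\begin{proof}
We realize $\zeta$ as the set of vertices whose present fitness has not yet been revealed. Start with independent Bernoulli($p$) fitnesses~$\tilde\eta$ and with $\zeta=G$. When the rate-one clock of~$v$ rings, reveal~$\tilde\eta_v$.
\begin{itemize}
\item If $\tilde\eta_v=0$, update at~$v$ and add $N[v]$ to~$\zeta$.
\item If $\tilde\eta_v=1$, remove~$v$ from~$\zeta$ if it is there. Should this empty~$\zeta$, update at a uniformly chosen vertex~$u$ and put $\zeta=N[u]$.
\end{itemize}
The revealed fitness is either resampled at once, or it equals~$1$ and its vertex is no longer in~$\zeta$. By induction on the rings, given everything observed so far (the rings, the revealed values and the vertices~$u$), the fitnesses are independent Bernoulli($p$) on~$\zeta$ and equal to~$1$ off~$\zeta$. In particular, a ring at $v\in\zeta$ acts as a birth mark with probability~$q$ and as a death mark with probability~$p$, and other rings do nothing. So $\zeta$ is the contact process, and $\IP[\tilde\eta(t)\equiv1\text{ on }S]=\IE\, p^{|S\cap\zeta(t)|}$. Letting $t\to\infty$ in the chain $(\tilde\eta,\zeta)$, we see that the right-hand side of~\eqref{eq_thinning} is the long-run fraction of time during which $\tilde\eta\equiv1$ on~$S$.

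All zeros lie in~$\zeta$, so $\tilde\eta$ obeys the Bak--Sneppen rule as long as it has a zero. From the all-ones configuration, both processes continue with an update at a uniform vertex. The Bak--Sneppen process makes this update at the next ring, while $\tilde\eta$ makes it at that ring or later. Cutting these delays out of the time axis thus turns~$\tilde\eta$ into the Bak--Sneppen process. Since $\tilde\eta\equiv1$ during the delays, cutting them out cannot increase the above fraction.
\end{proof}

\subsection{Restriction to a walk}
A \emph{walk} is a sequence $\gamma=(\gamma(1),\dots,\gamma(n))$ of vertices in which consecutive terms are equal or adjacent. Only self-avoiding walks are needed for Theorem~\ref{t_main}. The marks on~$G$ drive a chain~$\xi$ on the non-empty subsets of $[n]=\{1,\dots,n\}$, whose elements we call \emph{particles}. A particle at site~$i$ fills the neighbouring sites of~$[n]$ at each birth mark of~$\gamma(i)$, and is removed at a death mark of~$\gamma(i)$. When no particle is left, $\xi$ immediately \emph{restarts} from~$\{1\}$. Let $\nu_\gamma$ be the stationary distribution of this chain.

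\begin{lem}
\label{l_walk}
For each $y\in G$, let $\gamma_y$ be a walk starting at~$y$. Then, for every $S\subset G$,
\[
\mu(\zeta\cap S=\emptyset)\le\max_{y\in G}\,\nu_{\gamma_y}\big(\gamma_y(\xi)\cap S=\emptyset\big).
\]
\end{lem}
\begin{proof}
We divide time into rounds. At the beginning of a round, choose $y\in\zeta$ by some fixed rule and run~$\xi$ on~$\gamma_y$ from~$\{1\}$, using the same marks as~$\zeta$. The round ends when $\xi$ loses its last particle. Until then, every mark preserves the inclusion $\gamma_y(\xi)\subset\zeta$, so $\zeta$ can miss~$S$ only when $\gamma_y(\xi)$ does.

By the strong Markov property, the rounds with a given~$y$, put end to end, form a trajectory of the chain on~$\gamma_y$. Either their total duration is finite, or $\gamma_y(\xi)$ misses~$S$ during a long-run fraction $\nu_{\gamma_y}(\gamma_y(\xi)\cap S=\emptyset)$ of it. As there are finitely many~$y$, the claim follows.
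\end{proof}

\section{The contact process on a segment}
\label{s_segment}
By the \emph{components} of a subset of~$[n]$ we mean its maximal intervals. For $A\subsetneq[n]$, let
\[
E_A=\big\{\xi:\ \xi\cap A=\emptyset,\text{ and $\xi$ meets every component of }[n]\setminus A\big\}.
\]
The second condition is there to ensure that births cannot lead into~$E_A$.

Given $s\in(0,\frac14]$, define $w_0=1$ and $w_j=s\sum_{a=0}^{j-1}w_aw_{j-1-a}$ for $j\ge1$. This is the Catalan recursion, so $w_j=\frac1{j+1}\binom{2j}{j}s^j$, and
\begin{equation}
\label{eq_ratio}
w_{j+1}=\frac{4j+2}{j+2}\,s\,w_j\le4s\,w_j.
\end{equation}
For $A\subset[n]$, let $w(A)$ be the product of~$w_{|I|}$ over the components~$I$ of~$A$. Deleting a site of~$I$ splits it into two intervals, possibly empty, so the recursion says that
\begin{equation}
\label{eq_split}
\sum_{i\in I}w(A\setminus\{i\})=\frac{w(A)}{s}\qquad\text{for every component $I$ of~$A$.}
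\end{equation}

\begin{lem}
\label{l_segment}
Let $p\le1/64$ and $s=3p$. Let $\gamma$ be a self-avoiding walk with $n$ vertices, and write $\nu=\nu_\gamma$. Then $\nu(E_A)\le w(A)$ for all $A\subsetneq[n]$. In particular, $\nu(n\notin\xi)\le3p$.
\end{lem}
\begin{proof}
Choose $A\subsetneq[n]$ which maximizes $\nu(E_A)/w(A)$, and call the maximum~$M$. Suppose that $M>1$. The ratio for the empty set is~$1$, so $A$ has $k\ge1$ components. We show that the flow out of~$E_A$ exceeds the flow into it.

\emph{Flow in.} A birth cannot lead into~$E_A$. Indeed, if the new state belongs to~$E_A$, then each new particle lies in the same component of $[n]\setminus A$ as its parent, so the old state belonged to~$E_A$ as well.

A death without restart leads into~$E_A$ only if it removes a particle at some $i\in A$, and then the old state belongs to $E_{A\setminus\{i\}}$. By~\eqref{eq_split}, these deaths contribute at most
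\[
p\sum_{i\in A}Mw(A\setminus\{i\})=\frac ps\,kMw(A)=\frac k3\,\nu(E_A).
\]

A restart occurs from a singleton $\{i\}\in E_{[n]\setminus\{i\}}$. The same computation, with $[n]$ in place of~$A$, bounds the total flow of restarts by $\frac psMw_n$. They lead into~$E_A$ only if $\{1\}\in E_A$. In that case $A$ is a single interval of length less than~$n$, and $w_n\le4s\,w(A)$ by~\eqref{eq_ratio}. Hence restarts contribute at most $4p\,\nu(E_A)$.

\emph{Flow out.} Let $\partial A$ be the set of sites of $[n]\setminus A$ adjacent to~$A$. Every component of~$A$ has a neighbour in~$\partial A$, and a site is adjacent to at most two components, so $|\partial A|\ge k/2$.

Fix $i\in\partial A$; it is an endpoint of a component~$J$ of $[n]\setminus A$. If $J=\{i\}$, then $i\in\xi$ for all $\xi\in E_A$. Otherwise, adding~$i$ to~$A$ lengthens one component by one site, and $E_A\cap\{i\notin\xi\}=E_{A\cup\{i\}}$. By~\eqref{eq_ratio}, this event has probability at most $Mw(A\cup\{i\})\le4s\,\nu(E_A)$. Summing over~$i$ gives
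\begin{equation}
\label{eq_boundary}
\sum_{i\in\partial A}\nu\big(E_A\cap\{i\in\xi\}\big)\ge\frac k2\,(1-4s)\,\nu(E_A).
\end{equation}
Each particle in~$\partial A$ gives birth into~$A$ at rate~$q$, and different particles use different marks. So the flow out of~$E_A$ is at least $q$ times the sum in~\eqref{eq_boundary}.

\emph{Balance.} The two flows are equal. Dividing by $k\,\nu(E_A)>0$, we get
\[
\frac{1-13p}2\le\frac{(1-p)(1-12p)}2\le\frac13+4p,
\]
which forces $p\ge1/63$. This contradiction shows that $M\le1$.

The last assertion is trivial for $n=1$. For $n\ge2$ we have $\{n\notin\xi\}=E_{\{n\}}$, because $\xi$ is never empty, and $w(\{n\})=s=3p$.
\end{proof}

\section{Proofs of Theorems~\ref{t_main} and~\ref{t_density}}
\label{s_proofs}

\subsection{Proof of Theorem~\ref{t_main}}
Let $\gamma_y$ be a shortest path from~$y$ to~$x$, and take $S=\{x\}$. Lemmas~\ref{l_walk} and~\ref{l_segment} give $\mu(x\notin\zeta)\le3p$. By Lemma~\ref{l_thinning},
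\[
\pi^c(\eta_x=1)\le p\,\mu(x\in\zeta)+\mu(x\notin\zeta)\le4p.
\]
This holds for every~$x$, so~\eqref{eq_transfer} yields $\pi^d(\eta_x=1)\le4p/(1-4p)\le5p$. \qed

\subsection{Proof of Theorem~\ref{t_density}}
We now use walks which cover~$G$. In proving the first bound we may assume that $p\le128^{-d}$, since otherwise it is trivial. Take $s=8p^{1/d}\le\frac1{16}$ in the definition of~$w$.

The depth-first tour of a spanning tree from~$y$, with its last step omitted, visits each vertex as many times as its degree in the tree. By repeating terms, we obtain a walk $\gamma=\gamma_y$ which visits each vertex exactly $d$ times. Put $n=d|G|$ and $\nu=\nu_\gamma$.

\paragraph{The maximum principle.} We claim that again $\nu(E_A)\le w(A)$ for all $A\subsetneq[n]$. If not, choose $A$, $M$ and~$k$ as in the proof of Lemma~\ref{l_segment}. The only difference from that proof is that a mark now acts at $d$ sites simultaneously. Births still cannot lead into~$E_A$, and~\eqref{eq_boundary} still holds, as it used only the maximality of the ratio.

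If a death mark at~$v$ takes $\xi\notin E_A$ into~$E_A$ without a restart, then $D=\xi\cap A$ is a non-empty subset of $\gamma^{-1}(v)$, and $\xi\in E_{A\setminus D}$. The least element~$i$ of~$D$ determines~$v$ and leaves at most $2^{d-1}$ choices for~$D$. By~\eqref{eq_split}, deleting a site multiplies~$w$ by at most~$1/s$, so $w(A\setminus D)\le s^{1-d}w(A\setminus\{i\})$. These deaths therefore contribute a flow of at most
\[
p\Big(\frac2s\Big)^{d-1}\sum_{i\in A}Mw(A\setminus\{i\})=\frac p2\Big(\frac2s\Big)^dkMw(A)=\frac{4^{-d}}2\,k\,\nu(E_A).
\]
The same computation with $[n]$ in place of~$A$ bounds the flow of restarts by $\frac12 4^{-d}Mw_n$, and $w_n\le w(A)$ whenever $\{1\}\in E_A$. So the flow into~$E_A$ is at most $4^{-d}k\,\nu(E_A)$.

On the other hand, a state $\xi\in E_A$ leaves~$E_A$ at rate at least $q|\xi\cap\partial A|/d$. By~\eqref{eq_boundary}, the flow out is at least
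\[
\frac{q(1-4s)}{2d}\,k\,\nu(E_A)>\frac1{4d}\,k\,\nu(E_A)\ge4^{-d}k\,\nu(E_A).
\]
This contradiction proves the claim.

\paragraph{Vacant sets.} Let $T\subset[n]$ be non-empty, and suppose that $\xi\cap T=\emptyset$. Let $A$ be the union of those components of $[n]\setminus\xi$ which meet~$T$. All sites of~$\partial A$ are occupied, so $\xi\in E_A$. The set~$A$ arises from~$T$ by attaching disjoint intervals, possibly empty, to the left and to the right of each site of~$T$, and it is determined by their $2|T|$ lengths. Since $w(A)\le(4s)^{|A|}$ by~\eqref{eq_ratio}, summing over these lengths gives
\[
\nu(\xi\cap T=\emptyset)\le(4s)^{|T|}(1-4s)^{-2|T|}\le(8s)^{|T|}.
\]
For $U\subset G$, the set $T=\gamma^{-1}(U)$ has $d|U|$ sites, so Lemma~\ref{l_walk} gives $\mu(\zeta\cap U=\emptyset)\le(64^dp)^{|U|}$. Splitting the sum in~\eqref{eq_thinning} according to $U=S\setminus\zeta$, we obtain the first bound of the theorem:
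\[
\pi^c(\eta\equiv1\text{ on }S)\le\sum_{U\subset S}(64^dp)^{|U|}p^{|S\setminus U|}\le(128^dp)^{|S|}.
\]

\paragraph{The density.} Now let $p\in(0,1)$ be arbitrary and $h=6d/\ln p^{-1}$. Since $1+128^d\le e^{5d}$,
\[
\pi^c(\bar\eta\ge h)\le\sum_{S:\,|S|\ge h|G|}(128^dp)^{|S|}\le p^{h|G|}(1+128^d)^{|G|}\le e^{-d|G|}\le e^{-|G|}.
\]
The statements for~$\pi^d$ follow from~\eqref{eq_transfer} and Theorem~\ref{t_main}. \qed

\appendix
\section{From continuous to discrete time}
We repeat the short argument of~\cite[Appendix~A]{PV}. Let $r(\eta)$ be the number of vertices of minimal fitness, and let $P$ be the transition matrix of the discrete-time chain. The continuous-time chain has generator $\operatorname{diag}(r)(P-I)$. Hence the measure $r\pi^c$ is invariant for~$P$, that is,
\begin{equation}
\label{eq_time_change}
\pi^d(\eta)=\frac{r(\eta)\,\pi^c(\eta)}{\IE_{\pi^c}\,r}.
\end{equation}
Now $r(\eta)$ lies between the number of zeros of~$\eta$ and~$|G|$. Therefore, for every event~$F$,
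\begin{equation}
\label{eq_transfer}
\pi^d(F)\le\frac{\pi^c(F)}{1-\max_x\pi^c(\eta_x=1)}.
\end{equation}

\end{document}
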